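\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\pdb}{\bar{\partial}}
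\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\pre}[2]{{}^{#1}{#2}}

\begin{document}

\title{Smoothing pairs by filling simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Ma on pairs $(X,\fC^*)$, where $X$ is a degenerate Calabi-Yau variety and $\fC^*$ is a bounded complex of locally free sheaves: if $\Ext^2(\fC^*,\fC^*)_0=0$ and $(X,\det\fC^*)$ is formally smoothable, then the Maurer-Cartan equation of the pair can be solved to all orders. The proof rests on the Bianchi identity and on extending polynomial forms from the boundary of a simplex. For a locally free sheaf, the formal smoothing is obtained directly from transition matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Since the work of Mukai \cite{Mukai} and Artamkin \cite{Artamkin}, it has been known that the obstructions to deforming a sheaf on a smooth projective variety are traceless. Iacono-Manetti \cite{IM} extended this principle to simultaneous deformations of the variety and the sheaf, by means of a trace morphism between differential graded Lie algebras (dgLa's); see \cite{Zhang} for a recent application. For perfect complexes, the relation between obstructions, traces and determinants is established by derived methods in \cite{Thomas,HT,LO}.

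When a singular variety $X$ is to be smoothed, there is no trivial deformation to start from. Chan-Leung-Ma \cite{CLM} dealt with this by gluing Thom-Whitney resolutions of local smoothings. The outcome is an \emph{almost dgLa} over $\CC[[q]]$, whose differential squares to zero only modulo $q$. Their method led to the smoothing theorem of Felten-Filip-Ruddat \cite{FFR} for toroidal crossing spaces. It was recast in sheaf-theoretic terms by Felten \cite{Felten}, whose book \cite{FeltenBook} also treats vector bundles.

Chan and Ma \cite{CM} constructed the almost dgLa of a pair $(X,\fC^*)$ and proved the two theorems stated below. They assemble the gluings, the differentials and the Maurer-Cartan elements into three simplicial sets. They take the contractibility of the first two from \cite{CLM}, show that the third is a Kan complex, and then prove that the trace induces a smooth morphism of simplicial deformation functors.

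The purpose of this paper is to prove both theorems without these steps and without an obstruction theory in the derived category. No result of \cite{CM} or \cite{CLM} is quoted in the proofs; about $X$ itself we use the facts from \cite{FFR,GS} listed in \S\ref{sec:local}.

\subsection{Main results}
We begin with the geometric statement, which is \cite[Theorem 1.1]{CM}.

\begin{theorem}\label{thm:bundle}
Let $X$ be a projective toroidal crossing space such that $\omega_X\cong\cO_X$ and $\mathcal{T}^1_X$ is globally generated. Let $\fF$ be a locally free sheaf on $X$ with $\Ext^2(\fF,\fF)_0=0$. If $(X,\det\fF)$ is formally smoothable, or if $H^2(X,\cO_X)=0$, then $(X,\fF)$ is formally smoothable.
\end{theorem}

The terms have the following meaning.
\begin{itemize}
\item Toroidal crossing spaces are as in \cite[Definition 1.5]{FFR}. Locally they are smooth over the boundary of a Gorenstein toric variety. The hypotheses on $X$ enter only through \S\ref{sec:local} and \S\ref{sec:rankzero}.
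\item A \emph{formal smoothing} of $X$ is a compatible system of flat log thickenings $\pre{k}{X}$ over $\CC[q]/(q^{k+1})$ with the local models of \S\ref{sec:local}. A formal smoothing of $(X,\fF)$ consists in addition of compatible locally free lifts of $\fF$.
\item For a bounded complex $\fC^*$ of locally free sheaves, $\Ext^2(\fC^*,\fC^*)_0$ is the second hypercohomology of the complex of traceless endomorphisms, as in \cite[\S4.2]{CM}. If the rank $\sum_p(-1)^p\operatorname{rk}\fC^p$ is nonzero, this is the kernel of $\tr:\Ext^2(\fC^*,\fC^*)\to H^2(X,\cO_X)$. In rank zero the vanishing of that kernel is a weaker hypothesis, and \S\ref{sec:rankzero} shows that it suffices too.
\end{itemize}

For a complex $\fC^*$ the conclusion is expressed in the almost dgLa. Suppose that $\fC^*$ has been lifted to each local model of $X$. A gluing $g$ of the Thom-Whitney resolutions of these lifts gives graded Lie algebras $\pre{k}{\sL}^*(g,\fC^*)$ over $\CC[q]/(q^{k+1})$. Their differential is $[D,\cdot]$, where $D$ is an operator of degree one whose curvature $\ell=D^2$ vanishes modulo $q$; we call $D$ a \emph{predifferential}. These objects are defined and constructed in \S\ref{sec:construction}. The Maurer-Cartan equation says that $(D+\varphi)^2=0$, that is,
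\begin{equation}\label{eqn:mc}
\ell+[D,\varphi]+\tfrac12[\varphi,\varphi]=0.
\end{equation}
We can now state the main theorem, which is \cite[Theorem 1.2]{CM}.

\begin{theorem}\label{thm:main}
Let $X$ be as in Theorem \ref{thm:bundle}, and let $\fC^*$ be a bounded complex of locally free sheaves on $X$, with compatible lifts to the local models, such that $\Ext^2(\fC^*,\fC^*)_0=0$. Assume that $(X,\det\fC^*)$ is formally smoothable, or that $H^2(X,\cO_X)=0$. Then, for every gluing $g$ and every predifferential $D$, there are solutions $\pre{k}{\varphi}\in\pre{k}{\sL}^1(g,\fC^*)$ of \eqref{eqn:mc}, for $k\geq0$, such that $\pre{0}{\varphi}=0$ and $\pre{k+1}{\varphi}\equiv\pre{k}{\varphi}\pmod{q^{k+1}}$.
\end{theorem}

In the arXiv version of \cite{CM} the equation is displayed without the term $\ell$, and in that form it is solved by $\varphi=0$. What is needed in \cite[\S4.3]{CM} is $(D+\varphi)^2=0$, so we prove the theorem with $\ell$ included, as in \cite{Felten}.

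The simplification comes from the order of the construction. We build everything one simplex at a time, over $\CC[[q]]$. On a single simplex one may work in a single chart, so no cocycle condition has to be solved, and the only task is to extend a polynomial form from the boundary (Lemma \ref{lem:fill}). The given smoothing of $(X,\det\fC^*)$ is treated as one more chart, and this yields a square-zero operator $\nabla$ on the determinant. If $D$ is chosen with trace $\nabla$, its curvature is traceless, and the Bianchi identity lets us remove it order by order.

Several ingredients are due to others. The algebra in \S\ref{sec:algebra} is that of \cite{IM}, and our final induction is the usual obstruction calculation, used in \cite{IM,CM}. Induction over skeleta is a standard device for polynomial forms \cite{GM}. The idea that the resolutions glue, essentially uniquely, once their differentials are forgotten comes from \cite{CLM,Felten}. For Theorem \ref{thm:bundle} we only point out that the classical \v{C}ech argument behind the Mukai-Artamkin theorem applies unchanged.

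\subsection{Outline of the paper}
In \S\ref{sec:algebra} we recall the Lie algebra of a pair and its trace. In \S\ref{sec:gluing} we prove the filling lemma and use it to construct the almost dgLa. Theorem \ref{thm:main} is proved in \S\ref{sec:main} and Theorem \ref{thm:bundle} in \S\ref{sec:bundle}.

\section*{Notation Summary}
We work in the analytic topology; by GAGA this does not affect the cohomological hypotheses. Locally free sheaves have finite rank, and signs follow the Koszul rule. Put $R=\CC[[q]]$ and $\pre{k}{R}=R/(q^{k+1})$. A left superscript $k$ marks an object over $\pre{k}{R}$, and omitting it means passing to the inverse limit. For a vector space $A$ and an inverse system $M=(\pre{k}{M})$ we write $A\ho M=\varprojlim_k A\otimes_\CC\pre{k}{M}$. Isomorphisms between thickenings, and between lifts of a sheaf, are always the identity modulo $q$.

We may assume that $X$ is connected. The differential of $\fC^*$ is denoted by $d$. We also assume $\fC^*\neq0$; for the zero complex, Theorem \ref{thm:main} follows from Proposition \ref{prop:det} by restricting $\nabla$ to functions.

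\section{Algebra of pairs and the trace}\label{sec:algebra}

Let $\cO$ be the structure sheaf of a complex space, $\Theta$ a sheaf of Lie algebras of derivations of $\cO$, and $\fE=\bigoplus_p\fE^p$ a nonzero graded locally free $\cO$-module. Put $\det\fE=\bigotimes_p(\det\fE^p)^{(-1)^p}$, in degree zero.

\begin{definition}[\cite{IM}]\label{def:pair}
The graded Lie algebra $\cG(\fE)$ of operators on $\cO\oplus\fE$ is defined as follows. In degree $p\neq0$ it is $\End^p(\fE)$, acting by zero on $\cO$. In degree zero it consists of the pairs $(h,u)$, where $h\in\Theta$ and $u:\fE\to\fE$ is an additive map of degree zero with $u(fx)=h(f)x+fu(x)$.
\end{definition}

In a local homogeneous frame, an element of $\cG(\fE)$ is a sum $h+a$, where $h\in\Theta$ acts on coordinates and $a$ is a matrix. Let $\str a$ be the alternating sum of the traces of the diagonal blocks of $a$. Using the induced frame of $\det\fE$, define
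\[
\tr:\cG(\fE)\longrightarrow\cG(\det\fE),\qquad h+a\longmapsto h+\str a.
\]
In degree zero this is the action on $\det\fE$ given by the Leibniz rule, and in the other degrees it is zero. Hence it does not depend on the frame, and
\begin{equation}\label{eqn:liouville}
\det(e^{\vartheta})=e^{\tr\vartheta}
\end{equation}
for nilpotent $\vartheta$ of degree zero. Since $\str$ commutes with $h$ and kills graded commutators, $\tr$ is a morphism of graded Lie algebras. It is surjective, and its kernel is the locally free sheaf $\cK(\fE)$ of traceless $\cO$-linear endomorphisms.

\section{Gluing the almost dgLa simplex by simplex}\label{sec:gluing}

\subsection{Local data}\label{sec:local}
Let $X$ be as in Theorem \ref{thm:bundle}. We fix the log structure on $X$ constructed in \cite{FFR}, a finite Stein cover $\{V_\alpha\}$, and the toric local models. The latter are compatible flat log thickenings $\pre{k}{V}_\alpha$ of $V_\alpha$ over $\pre{k}{R}$. Let $\pre{k}{\Theta}_\alpha$ be the sheaf of relative log vector fields on $\pre{k}{V}_\alpha$, pushed forward from the log smooth locus. We use the following facts, which are also the starting point of \cite[\S4.1]{CM}.
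\begin{itemize}
\item[(X1)] The sheaves $\pre{k}{\Theta}_\alpha$ are coherent, flat over $\pre{k}{R}$ and compatible with reduction in $k$ \cite{FFR}.
\item[(X2)] The thickenings $\pre{k}{V}_\alpha$ and $\pre{k}{V}_\beta$ are isomorphic over any Stein open subset of $V_\alpha\cap V_\beta$ \cite[Theorem 6.13]{FFR}. The automorphisms of $\pre{k}{V}_\alpha$ over a Stein open set $U$ are the exponentials of the elements of $q\,\pre{k}{\Theta}_\alpha(U)$ (\cite[Theorem 2.11]{GS}; see also \cite[\S2]{Felten}).
\item[(X3)] There is a formal smoothing of $X$, that is, a compatible system $\pre{k}{X}$ with $\pre{k}{X}|_{V_\alpha}\cong\pre{k}{V}_\alpha$ \cite[\S13]{FFR}.
\end{itemize}
A log vector field is determined by its action on functions. For $k=0$ this holds because $X$ is reduced and the log structure is pulled back from the base on a dense open set. For all $k$ it follows by flatness. So \S\ref{sec:algebra} applies.

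Let $\fE$ be a nonzero graded locally free sheaf on $X$; it will be $\fC^*$ or $\det\fC^*$. A \emph{chart} for $\fE$ is one of the systems $(\pre{k}{V}_\alpha)_k$, or a formal smoothing $(\pre{k}{X})_k$, together with compatible graded locally free lifts of $\fE$. The local lifts in Theorem \ref{thm:main} give a chart $\alpha$ for $\fC^*$ over each $V_\alpha$, and their determinants give charts for $\det\fC^*$. Each chart carries systems of sheaves $\pre{k}{\cO}$, $\pre{k}{\cK}(\fE)$ and $\pre{k}{\cG}(\fE)$.

\begin{lemma}\label{lem:free}
Let $U$ be a Stein open subset of a chart.
\begin{enumerate}
\item For $\cS=\cO$, $\cK(\fE)$ or $\cG(\fE)$, there is an $R$-linear isomorphism $\cS(U)\cong\pre{0}{\cS}(U)[[q]]$ under which $\pre{k}{\cS}(U)$ is the truncation modulo $q^{k+1}$.
\item There is an $R$-linear splitting $\cG(\fE)(U)\cong\cK(\fE)(U)\oplus\cG(\det\fE)(U)$ in which $\tr$ is the second projection.
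\end{enumerate}
\end{lemma}

\begin{proof}
Locally $\cS$ is a finite sum of copies of $\cO$ and $\Theta$. By (X1) and Cartan's Theorem B, the sequences
\[
0\to\pre{0}{\cS}(U)\xrightarrow{\ q^k\ }\pre{k}{\cS}(U)\to\pre{k-1}{\cS}(U)\to0
\]
are exact. So any $\CC$-linear section of $\cS(U)\to\pre{0}{\cS}(U)$ extends to an isomorphism as in (1). By Theorem B again, $\tr$ is surjective on sections over $U$ modulo $q$, hence surjective. Lifting the section chosen for $\cG(\det\fE)$ through $\tr$ gives (2).
\end{proof}

\begin{lemma}\label{lem:iso}
Let $U$ be a Stein open set contained in the chart $\beta$ and in a second chart. Then there is an isomorphism $\psi$ over $U$ from the second chart to $\beta$, compatibly for all $k$. Every other one is $e^\vartheta\psi$ for a unique $\vartheta\in q\,\cG^0_\beta(\fE)(U)$.
\end{lemma}

\begin{proof}
First fix $k$. The thickenings are isomorphic by (X2). The identity of $\fE|_U$ lifts by Theorem B, and any lift is invertible. Now let $(\Psi,\Xi)$ be an automorphism of the thickening and the sheaf. Write $\Psi=e^h$ by (X2), and lift $h$ to $(h,u)\in q\,\pre{k}{\cG}^0_\beta(\fE)(U)$ by Theorem B. Then $e^{-u}\Xi$ is $\cO$-linear and unipotent, so it is the exponential of an endomorphism. By the Baker-Campbell-Hausdorff formula, $(\Psi,\Xi)=e^\vartheta$, and $\vartheta$ is unique because it is the logarithm.

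Each such $\vartheta$ lifts to order $k+1$ by Lemma \ref{lem:free}. So any isomorphism of order $k+1$ can be corrected to extend a given one of order $k$.
\end{proof}

\subsection{The filling lemma}
Fix a countable basis $\{U_i\}$ of the topology of $X$ consisting of Stein sets. Let $N_\alpha$ be the set of tuples $I=(i_0,\dots,i_l)$ such that every $U_{i_j}$ lies in $V_\alpha$, and put $N=\bigcup_\alpha N_\alpha$. To $I$ we attach the standard $l$-simplex $\Delta_I$ and the Stein set $U_I=\bigcap_jU_{i_j}$. Deleting entries gives the faces $J\leq I$, for which $\Delta_J\subset\Delta_I$ and $U_I\subset U_J$. Each $N_\alpha$ is closed under taking faces. A family of objects $x_I$ over $\Delta_I\times U_I$, for $I\in N$, is \emph{compatible} if
\[
x_I|_{\Delta_J}=x_J|_{U_I}\qquad\text{over }\Delta_J\times U_I,\text{ for all }J\leq I.
\]

Let $\cA^*(\Delta)$ be the algebra of polynomial forms on a simplex $\Delta$, with differential $\pdb$. We need the following classical fact \cite[Lemma 9.4]{GM}: polynomial forms on the facets of $\Delta$ that agree on common faces extend to a polynomial form on $\Delta$.

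In the next lemma, $P(J,I)$ should be thought of as the set of solutions of some problem over $\Delta_J\times U_I$.

\begin{lemma}[Filling lemma]\label{lem:fill}
Let sets $P(J,I)$ be given for $J\leq I$ in $N$, with restriction maps $P(J,I)\to P(J',I')$ for $J'\leq J\leq I\leq I'$ that are compatible with composition. Suppose that for each $I$ there are a graded vector space $W$, an integer $p$ and bijections
\[
P(J,I)\cong\big(\cA^*(\Delta_J)\otimes W\big)^p[[q]]\qquad(J\leq I)
\]
that commute with restriction to smaller faces. Then there is a compatible family $x_I\in P(I,I)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\Delta_I$, making arbitrary choices at the vertices. The elements $x_J|_{U_I}$, for the facets $J$ of $I$, agree on common faces. So for each $n$ their coefficients of $q^n$ define a $W$-valued polynomial form on $\partial\Delta_I$. Extending all these forms to $\Delta_I$ gives $x_I$.
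\end{proof}

\subsection{Construction of the almost dgLa}\label{sec:construction}
For a simplex $\Delta$ and a Stein set $U\subset V_\alpha$, put
\[
\fg_\alpha(\Delta,U)=\cA^*(\Delta)\ho\cG_\alpha(\fE)(U).
\]
This graded Lie algebra acts faithfully on the local sections of $\cA^*(\Delta)\ho(\cO_\alpha\oplus\fE_\alpha)$ over $U$, where $\pdb$ acts as well. By Lemma \ref{lem:free} it is isomorphic to $(\cA^*(\Delta)\otimes\pre{0}{\cG}(\fE)(U))[[q]]$. In particular it is $q$-adically complete and has no $q$-torsion.

An \emph{admissible isomorphism} over $\Delta\times U$ from some chart to the chart $\beta$ is a map
\begin{equation}\label{eqn:admissible}
e^\vartheta\psi,\qquad\vartheta\in q\,\cA^0(\Delta)\ho\cG^0_\beta(\fE)(U),
\end{equation}
with $\psi$ as in Lemma \ref{lem:iso}. By that lemma and the Baker-Campbell-Hausdorff formula, these maps are closed under composition and inversion, and for any fixed $\psi$ they are parametrized bijectively by $\vartheta$. Conjugation by them identifies the algebras $\fg$ of the two charts. It sends $\pdb$ to $\exp(\ad\vartheta)(\pdb)\in\pdb+q\,\fg^1_\beta$.

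\begin{definition}\label{def:gluing}
A \emph{gluing} $g$ consists of admissible isomorphisms $g_{\alpha\beta,I}$ from $\alpha$ to $\beta$ over $\Delta_I\times U_I$, for $I\in N_\alpha\cap N_\beta$, which are compatible with faces and satisfy $g_{\beta\gamma,I}\,g_{\alpha\beta,I}=g_{\alpha\gamma,I}$.

Given $g$, we use it to identify all the charts $\alpha$ with $I\in N_\alpha$ over $\Delta_J\times U_I$, and we write $\fg(J,I)$ for the resulting algebra $\fg_\alpha(\Delta_J,U_I)$. Then $\sL^*(g,\fE)$ is the graded Lie algebra of compatible families $x_I\in\fg(I,I)$. The same definition at order $k$ gives $\pre{k}{\sL}^*(g,\fE)$.

A \emph{predifferential} for $\fC^*$ is a compatible family $D$ of operators which in each chart have the form $\pdb+x$, with $x\in\fg^1$ and $x\equiv d\pmod q$. For $\det\fC^*$ we require $x\equiv0\pmod q$.
\end{definition}

The curvature $D^2$ equals $\pdb x+\frac12[x,x]$ in each chart. So it is an element of $\sL^2$ that vanishes modulo $q$. Adding to $D$ an element of $\sL^1$ that vanishes modulo $q$ gives another predifferential.

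\begin{lemma}\label{lem:exist}
Gluings exist, and every gluing admits a predifferential.
\end{lemma}

\begin{proof}
Let $P(J,I)$ be the set of cocycles $(g_{\beta\gamma})$ of admissible isomorphisms over $\Delta_J\times U_I$ among the charts with $I\in N_\beta\cap N_\gamma$. Fix one such chart $\alpha$. A cocycle amounts to a free choice of the $g_{\alpha\beta}$ for $\beta\neq\alpha$, and these are parametrized by \eqref{eqn:admissible}. So Lemma \ref{lem:fill} gives a gluing.

The predifferentials over $\Delta_J\times U_I$ are the operators $\pdb+\tilde d+q\,\fg^1(J,I)$, where $\tilde d$ is a fixed lift of $d$ over $U_I$ in one chart. So Lemma \ref{lem:fill} applies again.
\end{proof}

\begin{remark}
Definition \ref{def:gluing} describes the objects of \cite[\S3.2]{CM} that occur in Theorem \ref{thm:main}. There $g_{\alpha\beta,I}$ is written as two exponentials composed with a patching isomorphism. The algebra $\pre{k}{\sL}$ is introduced as the kernel of a \v{C}ech differential, which is the set of our compatible families. The local operators $\pdb_\alpha+d_\alpha+\mathfrak d_\alpha$ make up a predifferential.

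We let $g$ and $D$ act on the sheaves, as in \cite[\S4.3]{CM}, so that $\ell$ is defined. In \cite[\S3.3]{CM} the compatibilities are imposed only on the adjoint actions, but this gives the same algebras. Indeed, the center of $\cG$ consists of the locally constant multiples of $\mathrm{id}_\fE$, and these lift in $k$. Over $\Delta_J\times U_I$, the cocycles, or the predifferentials, with a prescribed adjoint action are therefore parametrized by forms with values in a sum of copies of $qH^0(U_I,R)$. Lemma \ref{lem:fill} then provides a compatible choice.
\end{remark}

\subsection{Cohomology modulo $q$}
For a bounded complex $\cS$ of sheaves of $\CC$-vector spaces on $X$, let $TW(\cS)$ be the total complex of compatible families in $\cA^*(\Delta_I)\otimes\cS(U_I)$. All admissible isomorphisms are the identity modulo $q$. Hence
\[
\pre{0}{\sL}^*(g,\fC^*)=TW\big(\pre{0}{\cG}(\fC^*)\big),
\]
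and $[D,\cdot]$ reduces to the differential $\delta=\pdb+[d,\cdot]$ of this complex.

\begin{lemma}\label{lem:coh}
If the terms of $\cS$ have no higher cohomology on Stein open sets, then $H^*(TW(\cS))\cong\mathbb H^*(X,\cS)$, naturally in $\cS$.
\end{lemma}

\begin{proof}
We treat a single sheaf; for a complex, take total complexes throughout. Dupont \cite{Dupont} (see also \cite[\S3]{Getzler}) constructed a chain homotopy retraction of $\cA^*(\Delta)$ onto the elementary forms that commutes with restriction to faces. The elementary forms are a copy of the simplicial cochains of $\Delta$. Applying the retraction on each simplex shows that $TW(\cS)$ is homotopy equivalent to the cochain complex $C^l=\prod_{\dim\Delta_I=l}\cS(U_I)$.

Now consider the double complex
\[
C^{p,l}=\prod_{\alpha_0,\dots,\alpha_p}\ \prod_{\substack{I\in N_{\alpha_0}\cap\dots\cap N_{\alpha_p}\\ \dim\Delta_I=l}}\cS(U_I).
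\]
For fixed $l$ it resolves $C^l$, because the set $\{\alpha:I\in N_\alpha\}$ is nonempty for each $I$. For fixed $p$ it is a product of \v{C}ech complexes of Stein covers of Stein sets, so it resolves $\prod\cS(V_{\alpha_0}\cap\dots\cap V_{\alpha_p})$. Thus $C^*$ has the same cohomology as the \v{C}ech complex of the Leray cover $\{V_\alpha\}$.
\end{proof}

\section{Smoothing of pairs}

\subsection{Passing to the determinant}
Fix a gluing $g$ for $\fC^*$. Taking determinants gives a gluing $\det g$ for $\det\fC^*$, since $\det(e^\vartheta\psi)=e^{\tr\vartheta}\det\psi$ by \eqref{eqn:liouville}. We abbreviate
\[
\sL=\sL^*(g,\fC^*),\qquad\sL_{\det}=\sL^*(\det g,\det\fC^*).
\]
In each chart, extend $\tr$ linearly over forms and put $\tr\pdb=\pdb$. It is then a morphism of graded Lie algebras on $\CC\pdb\oplus\fg$. Therefore it intertwines $\exp(\ad\vartheta)$ with $\exp(\ad\tr\vartheta)$, and conjugation by $g$ with conjugation by $\det g$. So we obtain a map $\tr:\sL\to\sL_{\det}$, and $\tr$ takes predifferentials to predifferentials. Since $D^2=\frac12[D,D]$, we have
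\begin{equation}\label{eqn:trace}
\tr(D^2)=(\tr D)^2.
\end{equation}

\begin{proposition}\label{prop:det}
If $(X,\det\fC^*)$ is formally smoothable, then $\det g$ admits a predifferential $\nabla$ with $\nabla^2=0$.
\end{proposition}

\begin{proof}
The formal smoothing is a chart for $\det\fC^*$ defined on all of $X$. Let $P(J,I)$ be the set of admissible isomorphisms over $\Delta_J\times U_I$ from this chart to a chart $\alpha$ with $I\in N_\alpha$, different choices of $\alpha$ being identified by $\det g$. This set is parametrized by \eqref{eqn:admissible}, so Lemma \ref{lem:fill} gives a compatible family $f_I$. Put $\nabla_I=f_I\,\pdb\,f_I^{-1}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $x_0\in\pre{0}{\sL}^p$ and $y\in\sL^p_{\det}$ satisfy $\tr x_0\equiv y\pmod q$. Then there is $x\in\sL^p$ with $x\equiv x_0\pmod q$ and $\tr x=y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, the two equations have a solution $x'$ over $\Delta_I\times U_I$ in a fixed chart. The solutions over $\Delta_J\times U_I$ are then the elements of
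\[
x'|_{\Delta_J}+q\big(\cA^*(\Delta_J)\ho\cK(\fC^*)(U_I)\big)^p.
\]
So Lemma \ref{lem:fill} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Suppose first that $H^2(X,\cO_X)=0$, and take a formal smoothing of $X$ by (X3). The exact sequences
\begin{equation}\label{eqn:units}
0\to\cO_X\xrightarrow{\,f\mapsto1+q^kf\,}\cO_{\pre{k}{X}}^\times\to\cO_{\pre{k-1}{X}}^\times\to1
\end{equation}
show that every line bundle lifts to all orders. So in both cases of the theorem $(X,\det\fC^*)$ is formally smoothable, and Proposition \ref{prop:det} provides $\nabla$.

Let $D$ be the given predifferential. We construct predifferentials $D_n$, for $n\geq1$, such that
\begin{equation}\label{eqn:induction}
\tr D_n=\nabla,\qquad D_n^2\equiv0\pmod{q^n},\qquad D_{n+1}\equiv D_n\pmod{q^n}.
\end{equation}
To start, apply Lemma \ref{lem:lift} with $x_0=0$ and $y=\nabla-\tr D$, and put $D_1=D+x$.

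Given $D_n$, write $D_n^2=q^nc$ with $c\in\sL^2$. This is possible because division by $q^n$ is unique in each $\fg(J,I)$ and so preserves compatibility. By \eqref{eqn:trace} and the Bianchi identity $[D_n,D_n^2]=0$, we have
\[
\tr c=0,\qquad[D_n,c]=0.
\]
Hence the reduction $c_0$ of $c$ modulo $q$ is a $2$-cocycle in $TW(\pre{0}{\cK}(\fC^*))$. By Lemma \ref{lem:coh}, the second cohomology of this complex is $\Ext^2(\fC^*,\fC^*)_0=0$. So $c_0=\delta b_0$ with $b_0$ traceless. By Lemma \ref{lem:lift}, $b_0$ lifts to an element $b\in\sL^1$ with $\tr b=0$. The predifferential $D_{n+1}=D_n-q^nb$ has trace $\nabla$, and
\begin{equation}\label{eqn:step}
D_{n+1}^2=q^n\big(c-[D_n,b]\big)+q^{2n}b^2\equiv0\pmod{q^{n+1}}.
\end{equation}
This completes the induction.

The $q$-adic limit $D_\infty$ of the $D_n$ satisfies $D_\infty^2=0$. Thus $\varphi=D_\infty-D\in\sL^1$ solves \eqref{eqn:mc} and vanishes modulo $q$. Its truncations are the required elements $\pre{k}{\varphi}$. \qed

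\subsection{Complexes of rank zero}\label{sec:rankzero}
This subsection is needed only if $\fC^*$ has rank zero and $\Ext^2(\fC^*,\fC^*)_0$ is taken to mean the kernel of the trace.

\begin{proposition}
Theorem \ref{thm:main} remains true if the hypothesis $\Ext^2(\fC^*,\fC^*)_0=0$ is replaced by the injectivity of $\tr:\Ext^2(\fC^*,\fC^*)\to H^2(X,\cO_X)$.
\end{proposition}

\begin{proof}
A reduced union of log canonical centers of a log canonical pair is Du Bois \cite[Theorem 1.4]{KK}. This applies to toric boundaries, and $X$ is \'etale locally a toric boundary, so $X$ is Du Bois. Since $X$ is proper, it follows that $H^1(X,\CC)\to H^1(X,\cO_X)$ is surjective \cite{DuBois}.

Call an element of $\sL_{\det}$ \emph{scalar} if it is multiplication by a function-valued form in each chart. The maps $f_I$ of Proposition \ref{prop:det} identify the scalar elements, with differential $[\nabla,\cdot]$, with $\varprojlim_kTW(\cO_{\pre{k}{X}})$. We claim that every cocycle $\eta_0\in TW^1(\cO_X)$ lifts to a scalar cocycle $\eta$. Its class comes from $H^1(X,\CC)$, so it extends to a compatible system of classes in the groups $H^1(X,\cO_{\pre{k}{X}})$. Represent these by cocycles, using Lemma \ref{lem:coh}. Elements of $TW^0$ lift in $k$ by Lemma \ref{lem:fill}, so we can correct the representatives by coboundaries, one order after another, to make them compatible with each other and with $\eta_0$. This proves the claim.

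Now repeat the induction \eqref{eqn:induction}, requiring only that $\tr D_n-\nabla$ be a scalar cocycle. Odd scalar elements square to zero, so still $(\tr D_n)^2=0$ and $\tr c_0=0$. By hypothesis $c_0=\delta b_0$ for some $b_0\in TW^1(\End^*(\fC^*))$. Then $\eta_0=\tr b_0$ is a cocycle, and we lift it to $\eta$. Lemma \ref{lem:lift} gives a lift $b$ of $b_0$ with $\tr b=\eta$. For $D_{n+1}=D_n-q^nb$, the difference $\tr D_{n+1}-\nabla$ is again a scalar cocycle, and \eqref{eqn:step} holds as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bundle}}\label{sec:bundle}
By (X3) and \eqref{eqn:units}, we may assume that we have a formal smoothing $(\pre{k}{X},\pre{k}{\fL})$ of $(X,\det\fF)$, and also that $\fF\neq0$. Choose a finite Stein cover $\{W_i\}$ with a frame of $\fF$ on each $W_i$. By Theorem B, the induced generators of $\det\fF$ lift to compatible generators of the $\pre{k}{\fL}$. Let $\pre{k}{\lambda}_{ij}$ be their transition functions.

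Suppose that the transition matrices of $\fF$ have been lifted to a cocycle on $\pre{k-1}{X}$ with determinants $\pre{k-1}{\lambda}_{ij}$. Lift the entries to $\pre{k}{X}$ by Theorem B. After multiplying the first rows by units congruent to $1$ modulo $q^k$, we obtain matrices $T_{ij}$ with $\det T_{ij}=\pre{k}{\lambda}_{ij}$. Write
\[
T_{ij}T_{jm}=(1+q^kc_{ijm})T_{im}.
\]
By associativity, $(c_{ijm})$ is a \v{C}ech $2$-cocycle with values in $\End(\fF)$. Taking determinants gives $\tr c_{ijm}=0$. Since $\Ext^2(\fF,\fF)_0=0$, this cocycle is the coboundary of a traceless cochain $(b_{ij})$. The matrices $(1-q^kb_{ij})T_{ij}$ then form a cocycle on $\pre{k}{X}$ with determinants $\pre{k}{\lambda}_{ij}$, extending the given one.

By induction we obtain compatible locally free lifts $\pre{k}{\fF}$ with $\det\pre{k}{\fF}\cong\pre{k}{\fL}$. By Lemma \ref{lem:iso}, their restrictions to each $V_\alpha$ are isomorphic to any prescribed local lifts. So they form a formal smoothing of $(X,\fF)$. \qed

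\end{document}
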